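\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\ho}{\widehat{\omega}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\db}{\overline{\partial}}

\title{Intersection of currents of higher bidegree:\\ bounded super-potentials and $dd^c$-closed currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

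\begin{abstract}
On a compact K\"ahler manifold we construct, in all bidegrees, the wedge product of a positive closed current $T$ having a bounded super-potential with an arbitrary positive $dd^c$-closed current $S$. The product is positive and is given by the unique density current of $T$ and $S$. Boundedness can be replaced neither by a growth condition nor by integrability against $S$. We also show that if the super-potential of $T$ is continuous, then it is a uniform limit of super-potentials of smooth positive closed forms.
\end{abstract}

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, and $p,q\ge1$ are integers such that $m:=n-p-q\ge0$. We study the product of a positive closed $(p,p)$-current $T$ with a positive $(q,q)$-current $S$. For $p=1$ and $S$ closed, the construction of Bedford and Taylor \cite{BT} applies as soon as $T$ has bounded local potentials. The search for a counterpart in higher bidegree goes back to Demailly \cite{De1}.

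Dinh and Sibony replaced potentials by super-potentials \cite{DS09,DS10}. On a general $X$, they defined $T\wedge S$ when the super-potential of $T$ is continuous and $S$ is closed. They observed that it is positive if this super-potential is a uniform limit of super-potentials of smooth positive closed forms. Vu \cite{Vu} proved positivity with no approximation hypothesis, and Dinh, Nguy\^en and Vu \cite{DNV} identified the product with the density product of \cite{DS18}. More recently, Nguy\^en \cite{Ng} and Ahn \cite{Ahn1,Ahn2} gave integrability conditions near the diagonal under which the density product of closed currents exists.

Much less is known when $S$ is only $dd^c$-closed, as are the harmonic currents of foliations. Dinh and Sibony \cite[Sect.~5]{DS04} treated the case $p=1$ with continuous potentials and the case $p=q=1$ with bounded potentials. For general bidegrees, the preprint \cite[Th.~1.21]{CNS} states a criterion by logarithmic integrability near the diagonal. We do not use it; as far as we can see, Example \ref{ex2} below satisfies its hypotheses but not its conclusion.

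Our main result weakens the hypotheses of Vu's theorem on both currents. The terminology is recalled in Section \ref{s2}.

\begin{theorem}\label{A}
Let $T$ be a positive closed $(p,p)$-current on $X$ with a bounded super-potential, and let $S$ be any positive $dd^c$-closed $(q,q)$-current. Then the density product $T\wedge S$ exists. It is a positive $dd^c$-closed current in the class $\{T\}\smile\{S\}$, and it is closed if $S$ is closed.

If the super-potential of $T$ is continuous, then $T\wedge S$ depends continuously on $S$, and for closed $S$ it is the product considered in \cite{DS10,Vu}.
\end{theorem}

For a fixed $S$ we prove more. Definition \ref{energy} introduces a mutual energy $\Ec(T,R)$, which plays the role of the integral of a potential of $T$ against $R$. When $T$ has a bounded super-potential, it is finite for every positive closed $R$. A single $R$ turns out to be enough.

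\begin{theorem}\label{B}
Let $S$ be a positive $dd^c$-closed $(q,q)$-current. There is a positive closed $(n-p+1,n-p+1)$-current $\Gamma$ such that the conclusions in the first paragraph of Theorem \ref{A} hold for every positive closed $(p,p)$-current $T$ with $\Ec(T,\Gamma)<\infty$. If $S$ is closed, one can take $\Gamma=S\wedge\omega^{m+1}$.
\end{theorem}

For closed $S$, this criterion is of the same nature as those of \cite{Ng,Ahn1}; the new case is that of non-closed $S$. One would like to take $\Gamma=S\wedge\omega^{m+1}$ there too, but Example \ref{ex2} shows that this is false, even on a surface. Example \ref{ex1} shows that Theorem \ref{A} fails for unbounded potentials, however slowly they tend to $-\infty$. Our method is global. It does not cover locally defined $S$, nor the general DSH currents allowed in \cite[Th.~5.3]{DS04} for $p=1$ and continuous potentials.

The last result extends Richberg's theorem \cite{Ri} to higher bidegree. It says that the approximation hypothesis of Dinh and Sibony always holds, so it also contains Vu's theorem.

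\begin{theorem}\label{C}
Let $T$ be a positive closed $(p,p)$-current, $1\le p\le n-1$, with a continuous super-potential $\Uc_T$. For every $\epsilon>0$, the class $\{T\}+\epsilon\{\omega^p\}$ contains a smooth strictly positive closed form $T'$ such that $|\Uc_{T'}(R)-\Uc_T(R)|\le2\epsilon\|R\|_*$ for all $R\in\Dc^0_{n-p+1}$.
\end{theorem}

Section \ref{s3} contains the key estimate and Section \ref{s4} a regularization of $T$. Theorems \ref{A} and \ref{B} are proved in Section \ref{s5}, and Theorem \ref{C} in Section \ref{s6}.

Here is the main idea. If $T=\alpha+dd^cU$ and $\Phi$ is a test form, we must give a meaning to $\langle S,\Phi\wedge dd^cU\rangle$. For closed $S$ it equals $\langle dd^c\Phi\wedge S,U\rangle$, a value of the super-potential. For non-closed $S$, integration by parts leaves terms containing $\partial U$ and $\db U$. When $p>1$ these are not controlled by $U$ and $dd^cU$, so the potential has to be changed. Using Yau's theorem, we find a K\"ahler metric in the class of $\omega$ for which $U$, $dd^cU$ and a regularization of $S$ satisfy optimal pointwise bounds. We have no control on its curvature, but the K\"ahler identities require none. They bound the first derivatives of the $L^2$-minimal potential. By duality, $\langle S,\Phi\wedge dd^cU\rangle$ is then a value of the super-potential up to an arbitrarily small error.

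\section{Super-potentials, energy and density}\label{s2}

We normalize $dd^c=\frac i\pi\partial\db$ and $\int\omega^n=1$. Positivity and inequalities are meant in the strong sense, unless weak positivity is specified. The letter $C$ denotes constants which depend only on $(X,\omega)$ and on auxiliary data fixed once and for all. The mass of a weakly positive $(k,k)$-current is $\|S\|=\langle S,\omega^{n-k}\rangle$. By the $dd^c$-lemma, a $dd^c$-closed current has a cohomology class, given by its action on closed forms.

Let $\Dc_k$ be the space of differences $R=R^+-R^-$ of positive closed $(k,k)$-currents, with the norm $\|R\|_*=\min(\|R^+\|+\|R^-\|)$. Let $\Dc_k^0$ be the subspace of exact currents. Their unit balls are weakly compact. A sequence \emph{$*$-converges} if it converges weakly and is bounded for $\|\cdot\|_*$.

\begin{proposition}[{\cite[Th.~1.1 and 4.1]{DS04}}]\label{reg}
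Every positive $dd^c$-closed current $S$ is a weak limit of differences $S_j^+-S_j^-$ of smooth weakly positive $dd^c$-closed forms with $\|S_j^\pm\|\le C\|S\|$. They can be chosen closed if $S$ is closed.
\end{proposition}

\begin{definition}[\cite{DS10,DNV}]
For $T\in\Dc_p$, let $\alpha_T$ be the $\omega$-harmonic form in $\{T\}$. The \emph{super-potential} of $T$ is defined on the smooth elements of $\Dc^0_{n-p+1}$ by
\begin{equation}\label{sp}
\Uc_T(dd^cW)=\langle T-\alpha_T,W\rangle,\qquad W\text{ smooth}.
\end{equation}
It is \emph{bounded} if it is bounded on $*$-bounded sets. It is \emph{continuous} if it has an extension to $\Dc^0_{n-p+1}$ which is continuous for $*$-convergence.
\end{definition}

Continuity implies boundedness. If $T=\alpha_T+dd^cU$ with $U$ smooth, the extension is $\Uc_T(R)=\langle R,U\rangle$. For continuous $\Uc_T$ and closed $S$, the product of \cite{DS10,Vu} is
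\begin{equation}\label{DSprod}
\langle T\wedge S,\Phi\rangle=\langle\alpha_T\wedge S,\Phi\rangle+\Uc_T(dd^c\Phi\wedge S).
\end{equation}

Put $Y=X\times X$, with points $(x,y)$, projections $\pi_1,\pi_2$ and diagonal $\Delta$. Write $\delta=\mathrm{dist}(x,y)$. If $O\subset\C^n$ is a chart of $X$, we use on $O\times O$ the coordinates $(z,y)$ with $z=x-y$, and the dilations $A_\lambda(z,y)=(\lambda z,y)$.

\begin{definition}[\cite{DS18,KV}]
A current $Z$ on $X$ is the \emph{density product} of $T$ and $S$ if, in every chart $O$, the currents $(A_\lambda)_*(T\otimes S)$ converge on $\C^n\times O$, as $|\lambda|\to\infty$, to the pull-back of $Z$ by $(z,y)\mapsto y$.
\end{definition}

As in \cite{DS04,Vu}, we use the blow-up $\Pi:\widehat Y\to Y$ along $\Delta$, with exceptional divisor $\hD$. We identify $\widehat Y\setminus\hD$ with $Y\setminus\Delta$ and omit $\Pi^*$ on forms. The standard construction of a K\"ahler metric on a blow-up gives a multiple $\omega_Y$ of $\pi_1^*\omega+\pi_2^*\omega$, a K\"ahler form $\ho$ on $\widehat Y$ and a function $u<-1$ such that
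\[dd^cu=[\hD]-\beta,\qquad\text{where }\beta:=\omega_Y-\ho .\]
The integral of $\ho^{n-1}$ on each fiber of $\hD\to\Delta$ is $1$. The function $u$ is smooth off $\hD$, and in the above charts $u-\log|z|$ is smooth on $\widehat Y$. Using the coordinates $(z_1,z_2/z_1,\dots,z_n/z_1,y)$, one sees that smooth forms on $\widehat Y$ have coefficients $O(\delta^{2-2n})$ on $Y$, and that locally
\begin{equation}\label{comp}
\ho+du\wedge d^cu\asymp\omega(y)+|z|^{-2}\omega_z,\qquad\text{where }\omega_z:=dd^c|z|^2.
\end{equation}

\begin{definition}\label{energy}
For a positive $(n-p+1,n-p+1)$-current $R$ and $t\ge1$, put
\[\Ec_t(T,R)=\int_{\{-\infty<u<-t\}}\big(|u|\,\ho+du\wedge d^cu\big)\wedge\ho^{n-2}\wedge(T\otimes R)\in[0,\infty].\]
The \emph{mutual energy} is $\Ec(T,R):=\Ec_1(T,R)$.
\end{definition}

If the energy is finite, then $\Ec_t(T,R)\to0$ as $t\to\infty$. It is finite when $R$ is smooth, because the kernel is $O(|u|\delta^{2-2n})$.

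\section{K\"ahler metrics adapted to a form}\label{s3}

Let $|\Psi|_H$ be the pointwise norm of a form $\Psi$ for a Hermitian metric $H$.

\begin{lemma}\label{convex}
At each point, $|\Psi|_H$ is a convex and non-increasing function of $H$.
\end{lemma}

\begin{proof}
Diagonalize two metrics simultaneously, with eigenvalues $1$ and $1+h_i$. On the segment joining them, the square of the norm is
\[\sum_{I,J}|\Psi_{IJ}|^2\prod_{i\in I}(1+th_i)^{-1}\prod_{j\in J}(1+th_j)^{-1}.\]
This is a sum of log-convex functions of $t$. So it is log-convex, and its square root is convex. It is non-increasing if all $h_i\ge0$.
\end{proof}

Let $\Kc$ be the convex set of K\"ahler forms in $\{\omega\}$. For a smooth real $(k,k)$-form $\Psi$, define the norm
\[N(\Psi)=\sup_{\Omega\in\Kc}\int_X|\Psi|_\Omega\,\Omega^n .\]
With a constant $c$ depending only on $n$, we have $\pm\Psi\le c|\Psi|_\Omega\Omega^k$, and the total variation for $\Omega$ of a weakly positive current $\Theta$ is at most $c\,\Theta\wedge\Omega^{n-k}$. In particular,
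\begin{equation}\label{N}
N(\Psi)\le c(\|\Theta^+\|+\|\Theta^-\|)
\end{equation}
if $\Psi=\Theta^+-\Theta^-$ with $\Theta^\pm$ weakly positive and $dd^c$-closed. Thus $N$ is finite.

The next proposition turns an $L^1$ bound for all metrics into an $L^\infty$ bound for one. The idea of combining the Hahn--Banach theorem with Yau's theorem comes from Chiose, Xiao and Popovici \cite{Ch,Xi,Po}. The gluing follows \cite{De2,BK}. See \cite{FM} for related equations.

\begin{proposition}\label{metric}
Let $\Psi$ be a smooth real $(k,k)$-form and let $a>0$ satisfy $a\ge N(\Psi)$. There is $\Omega=\omega+dd^c\psi\in\Kc$ such that, everywhere on $X$,
\[|\Psi|_\Omega\le Ca\qquad\text{and}\qquad|\psi|\le C\log\big(2+\|\Psi\|_{\mathcal C^1}/a\big).\]
\end{proposition}

\begin{proof}
We may assume that $a=1$.

\emph{Step 1.} We claim that
\begin{equation}\label{step1}
\inf_{\Omega\in\Kc}\int\max(|\Psi|_\Omega-1,0)\,\omega^n=0.
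\end{equation}
The set of $f\in L^1(\omega^n)$ such that $f\ge|\Psi|_\Omega$ for some $\Omega\in\Kc$ is convex by Lemma \ref{convex}. If \eqref{step1} fails, its closure does not contain the constant $1$. Separation then gives $g\in L^\infty$, necessarily non-negative, with
\[\int g\,\omega^n=1\qquad\text{and}\qquad\inf_{\Omega\in\Kc}\int|\Psi|_\Omega\,g\,\omega^n>1.\]
Choose smooth functions $g_j>0$ of integral $1$ converging to $g$ in $L^1$. By Yau's theorem \cite{Yau}, there are $\Omega_j\in\Kc$ with $\Omega_j^n=g_j\omega^n$. For $0<s<1$, the metric $\Omega=(1-s)\Omega_j+s\omega$ satisfies
$|\Psi|_\Omega\le\min\big((1-s)^{-k}|\Psi|_{\Omega_j},s^{-k}|\Psi|_\omega\big)$. Hence
\[\int|\Psi|_\Omega\,g\,\omega^n\le(1-s)^{-k}+s^{-k}\sup|\Psi|_\omega\,\|g-g_j\|_{L^1}.\]
Letting $j\to\infty$ and then $s\to0$ gives a contradiction.

\emph{Step 2.} Fix a finite covering of $X$ by balls $O_i$, each relatively compact in a larger coordinate ball. Fix a smooth radial probability density $\rho$ on $\C^n$ supported in $\{1/2\le|x|\le1\}$, and let $\rho_r$ be its rescaling to radius $r$. Take $r=r_0/(1+\|\Psi\|_{\mathcal C^1})$, where $r_0$ is a small fixed constant. Choose $\Omega'=\omega+dd^c\varphi\in\Kc$, with $\sup\varphi=0$, for which the integral in \eqref{step1} is at most $r^{2n}$. On $O_i$ put
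\[\varphi_i=\varphi*\rho_r,\qquad H_i=(\Omega'+\omega)*\rho_r=2\omega*\rho_r+dd^c\varphi_i .\]
Lemma \ref{convex} and Jensen's inequality give
\begin{equation}\label{Hi}
|\Psi(x)|_{H_i(x)}\le\int\Big(|\Psi(x')|_{\Omega'(x')}+|\Psi(x)-\Psi(x')|_{\omega(x')}\Big)\rho_r(x-x')\,dx'\le C.
\end{equation}
We also have
\begin{equation}\label{overlap}
C\log r\le\varphi_i\le0\ \text{ on }O_i,\qquad|\varphi_i-\varphi_j|\le C\ \text{ on }O_i\cap O_j.
\end{equation}
To see this, let $v$ be the sum of $\varphi$ and a fixed local potential of $\omega$. The function $v^*(x,s)=\sup_{B(x,s)}v$ is convex and increasing in $\log s$. By compactness of normalized $\omega$-p.s.h.\ functions, it is uniformly bounded for $s$ in a fixed interval $[r_1,2r_1]$. So its slope is at most $C$ for $s\le r_1$. The Poisson formula, applied to $v-v^*(x,s)\le0$, shows that the mean of $v$ on $\partial B(x,s)$ is at least
\[v^*(x,s)-C\big(v^*(x,s)-v^*(x,s/2)\big)\ge v^*(x,s)-C.\]
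Thus $|\varphi_i(x)-\sup_{B(x,r)}\varphi|\le C$. Balls in different charts are comparable, so the slope bound gives \eqref{overlap}.

\emph{Step 3.} Fix smooth functions $\sigma_i\ge0$ compactly supported in $O_i$ with $\sum\sigma_i^2=1$. Put
\[\psi'=\log\sum\sigma_i^2e^{\varphi_i},\qquad w_i=\sigma_i^2e^{\varphi_i-\psi'}.\]
Then $\sum w_i=1$, and \eqref{overlap} gives $w_i\le C\sigma_i^2$ and $C\log r\le\psi'\le0$. At a zero of $\sigma_i$, the $2$-jet of $\sigma_i^2$ vanishes, so this index does not contribute to $dd^c\psi'$. The form $\sigma_i^2dd^c\log\sigma_i$ is bounded on $\{\sigma_i>0\}$. By convexity of $\log\sum e^{t_i}$,
\[dd^c\psi'\ge\sum_{\sigma_i>0}w_i\,dd^c(\varphi_i+2\log\sigma_i)\ge\sum w_iH_i-C_1\omega\]
for a fixed constant $C_1\ge1$. By \eqref{Hi} and Lemma \ref{convex}, the function $\psi=\psi'/C_1$ has the required properties.
\end{proof}

\begin{corollary}\label{dom}
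For every positive $dd^c$-closed $(k,k)$-current $S$, there are $\Omega_j\in\Kc$ such that $\Omega_j^k$ converges weakly and $S\le C\|S\|\lim\Omega_j^k$.
\end{corollary}

\begin{proof}
Let $S_j=S_j^+-S_j^-$ be as in Proposition \ref{reg}. By \eqref{N} and Proposition \ref{metric}, we have $S_j\le C\|S\|\Omega_j^k$ for some $\Omega_j\in\Kc$. Extract a convergent subsequence.
\end{proof}

We come to the key estimate.

\begin{proposition}\label{key}
Let $S$ be a positive $dd^c$-closed $(q,q)$-current with $\|S\|\le1$, and let $\Phi$ be a smooth real $(m,m)$-form with $\|\Phi\|_{\mathcal C^2}\le1$. For every smooth real $(p-1,p-1)$-form $U$,
\[|\langle S,\Phi\wedge dd^cU\rangle|\le C\big(N(U)+N(U)^{1/2}N(dd^cU)^{1/2}\big).\]
\end{proposition}

\begin{proof}
By Proposition \ref{reg} and \eqref{N}, it suffices to prove this for a smooth real $dd^c$-closed form $S$ with $N(S)\le C$. We may assume $dd^cU\ne0$. Apply Proposition \ref{metric} to $S$, $U$ and $dd^cU$, and let $\Omega$ be the average of $\omega$ and the three metrics obtained. By Lemma \ref{convex},
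\[|S|_\Omega\le C,\qquad|U|_\Omega\le CN(U),\qquad|dd^cU|_\Omega\le CN(dd^cU),\]
and the $\Omega$-norms of $\Phi$, $d\Phi$ and $dd^c\Phi$ are at most $C$.

Adjoints, $L^2$ norms and the Laplacian $\Box=\Box_\partial=\Box_{\db}$ now refer to $\Omega$, whose volume is that of $\omega$. Put
$V=\db^*\partial^*\Box^{-2}\partial\db U$, where $\Box^{-1}$ is the Green operator. The K\"ahler identities give
\[\partial\db V=\partial\db U,\qquad\partial^*V=\db^*V=0.\]
Since $V$ is orthogonal to $\ker\partial\db$, which contains $U-V$, we have $\|V\|_2\le\|U\|_2$. Since $\partial^*\db V=-\db\partial^*V=0$, we have
\[\|\partial\db V\|_2^2=(\Box\db V,\db V)=(\Box V,\db^*\db V)=\|\Box V\|_2^2.\]
Therefore
\[\|\partial V\|_2^2=\|\db V\|_2^2=(\Box V,V)\le\|\partial\db U\|_2\|U\|_2\le CN(dd^cU)N(U).\]
Finally, $\int S\wedge\partial\db(\Phi\wedge V)=0$, that is,
\[\int S\wedge\Phi\wedge\partial\db U=-\int S\wedge\big(\partial\db\Phi\wedge V+\partial\Phi\wedge\db V-\db\Phi\wedge\partial V\big).\]
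The Cauchy--Schwarz inequality gives the result.
\end{proof}

The current $R$ below is our substitute for $dd^c\Phi\wedge S$.

\begin{corollary}\label{subst}
Let $S$ and $\Phi$ be as in Proposition \ref{key} and let $0<\epsilon\le1$. There is $R\in\Dc^0_{n-p+1}$ with $\|R\|_*\le C/\epsilon$ such that, for all smooth real $U$,
\begin{equation}\label{Reps}
|\langle S,\Phi\wedge dd^cU\rangle-\langle R,U\rangle|\le\epsilon N(dd^cU).
\end{equation}
\end{corollary}

\begin{proof}
Let $\mathcal B$ be the set of real $(n-p+1,n-p+1)$-currents $R$ such that $\pm R\le\Theta$ for some positive closed $\Theta$ of mass at most $1$. It is convex, symmetric and weakly compact. For each $\Omega\in\Kc$, it contains the smooth real forms with $|R|_\Omega\le1/c$. So $N(U)\le C\sup_{R\in\mathcal B}\langle R,U\rangle$, and Proposition \ref{key} gives
\[|\langle S,\Phi\wedge dd^cU\rangle|\le\epsilon N(dd^cU)+C\epsilon^{-1}\sup_{R\in\mathcal B}\langle R,U\rangle .\]
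By the Hahn--Banach theorem, a linear form bounded by a sum of two seminorms is a sum of two linear forms, each bounded by one of them. By the bipolar theorem, the second one is here a current $R\in C\epsilon^{-1}\mathcal B$. This gives \eqref{Reps}.

By \eqref{Reps}, $R$ vanishes on $dd^c$-closed forms. These include the $(p-1,p-1)$-components of closed forms, so $R$ is exact. Writing $R=\frac12(\Theta+R)-\frac12(\Theta-R)$, with $\Theta$ closed, $\pm R\le\Theta$ and $\|\Theta\|\le C/\epsilon$, we get $\|R\|_*\le C/\epsilon$.
\end{proof}

\section{Regularization of the closed current}\label{s4}

Let $T$ be a positive closed $(p,p)$-current with $1\le p\le n-1$. For a form $K$ on $Y$, write $K(T)=(\pi_2)_*(K\wedge\pi_1^*T)$ and $K^*(R)=(\pi_1)_*(K\wedge\pi_2^*R)$.

We first choose a Green form of $\Delta$, as in \cite{GS}. The class $\Pi^*\{\Delta\}$ is the direct image of a real $(n-1,n-1)$-class on $\hD$, namely the top Chern class of the excess normal bundle. By the Leray--Hirsch theorem, the latter is the class of the restriction of a form
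\[\eta=\sum_{j=0}^{n-1}\ho^{n-1-j}\wedge\pi_2^*\nu_j,\]
where $\nu_j$ is a smooth real closed $(j,j)$-form on $X$. Thus $\Pi^*\{\Delta\}=\{\beta\wedge\eta\}$, and applying $\Pi_*$ shows that $\nu_0=1$. In particular,
\begin{equation}\label{eta}
\pm(\eta-\ho^{n-1})\le C\,\ho^{n-2}\wedge\pi_2^*\omega .
\end{equation}
Let $\alpha_\Delta$ be the harmonic form in $\{\Delta\}$. By the K\"unneth formula, $\alpha_\Delta(T)=\alpha_T$. Choose a smooth real form $\gamma$ on $\widehat Y$ with $\alpha_\Delta+dd^c\gamma=\beta\wedge\eta$. Then $G:=u\eta+\gamma$ satisfies $dd^cG=[\Delta]-\alpha_\Delta$ on $Y$.

Fix a smooth convex function $\chi$ with $\chi(s)=0$ for $s\le-1$ and $\chi(s)=s$ for $s\ge1$. For $t\ge0$, put
\[u_t=\chi(u+t)-t,\qquad\tau_t=\chi''(u+t)\,du\wedge d^cu,\qquad\omega_t=\omega_Y+dd^cu_t,\qquad P_t=\omega_t\wedge\omega_{t+2}^{n-1}.\]
These are smooth on $Y$, and $u\le u_t\le0$. With $\chi'=\chi'(u+t)$, we have $\omega_t=(1-\chi')\omega_Y+\chi'\ho+\tau_t$. So $P_t$ is positive, closed and cohomologous to $\omega_Y^n$. Since $\omega_{t+2}=\ho$ on the support of $\tau_t$,
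\begin{equation}\label{P}
\tau_t\wedge\ho^{n-1}\le P_t,\qquad\text{and}\qquad P_t=\ho^n\ \text{ on }\{u\ge1-t\}.
\end{equation}
As $\int\chi''=1$, it follows that for $1\le a\le b$,
\begin{equation}\label{shell}
\mathbf 1_{\{-b\le u\le-a\}}\,du\wedge d^cu\wedge\ho^{n-1}\le\int_{a-1}^{b+1}P_s\,ds .
\end{equation}

Fix a smooth function $\theta:\R\to[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $t\ge2$, define
\[G_t=\theta(u/t^2)(u_t\eta+\gamma),\qquad K_t=\alpha_\Delta+dd^cG_t,\qquad T_t=K_t(T)=\alpha_T+dd^cG_t(T).\]
The form $G_t$ vanishes near $\Delta$. Hence $T_t$ is a smooth real closed form in $\{T\}$.

\begin{lemma}\label{pointwise}
We have $T_t\to T$ weakly. Let $R=R^+-R^-\in\Dc^0_{n-p+1}$, with $R^\pm$ positive closed and $\Ec(T,R^\pm)<\infty$. Then the integral
\[\Uc_T(R):=\int_{Y\setminus\Delta}G\wedge(T\otimes R)\]
converges absolutely, agrees with \eqref{sp} for smooth $R$, and satisfies
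\[|\Uc_{T_t}(R)-\Uc_T(R)|\le C\,\Ec_{t-1}(T,R^++R^-).\]
\end{lemma}

\begin{proof}
Both $\pm G$ and $\pm G_t$ are bounded by $C|u|\ho^{n-1}$, and $G_t=G$ on $\{u\ge1-t\}$. Since $\Uc_{T_t}(R)=\int G_t\wedge(T\otimes R)$, this gives the absolute convergence and the inequality. It also shows that $G_t^*(dd^cW)\to G^*(dd^cW)$ uniformly for smooth $W$. So the limit is a continuous form and
\[\langle T_t-\alpha_T,W\rangle\longrightarrow\langle T,G^*(dd^cW)\rangle .\]
The right-hand side equals $\langle T-\alpha_T,W\rangle$ for smooth closed $T$, because $dd^cG=[\Delta]-\alpha_\Delta$. By Proposition \ref{reg}, it does so for all $T$. The remaining assertions follow.
\end{proof}

For a weakly positive $(n-p,n-p)$-current $Q$, consider the non-negative quantities
\begin{gather*}
M(Q)=\sup_{s\ge0}\int P_s\wedge(T\otimes Q),\qquad I_t(Q)=\int\tau_t\wedge\ho^{n-1}\wedge(T\otimes Q),\\
J_t(Q)=\int\tau_t\wedge\ho^{n-2}\wedge\big(T\otimes(Q\wedge\omega)\big).
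\end{gather*}
They are monotone in $Q$. If $Q$ is $dd^c$-closed, then so is $T\otimes Q$, and by cohomology
\begin{equation}\label{M}
M(Q)\le C\|T\|\|Q\|.
\end{equation}

\begin{lemma}\label{kernel}
If $M(Q)<\infty$, then $|\langle Q,T_t\rangle|\le CM(Q)$ and
\[|\langle Q,T_t\rangle-I_t(Q)|\le CJ_t(Q)+o(1)\qquad\text{as }t\to\infty.\]
Moreover, $N(T_t)\le C\|T\|$.
\end{lemma}

\begin{proof}
We claim that on $Y\setminus\Delta$,
\begin{equation}\label{Kt}
\pm(K_t-\tau_t\wedge\ho^{n-1})\le C\Big(\tau_t\wedge\ho^{n-2}\wedge\pi_2^*\omega+\mathbf 1_{\{u<1-t\}}\ho^n+t^{-3}\int_{t^2-1}^{2t^2+1}P_s\,ds\Big).
\end{equation}
On $\{u\ge-t^2\}$ we have $K_t=\tau_t\wedge\eta+(1-\chi')\beta\wedge\eta$, and \eqref{eta} applies. On $\{u<-t^2\}$ we have $\tau_t=0$ and $K_t=\alpha_\Delta+dd^c\big(\theta(u/t^2)(\gamma-t\eta)\big)$. Consider there the pointwise metric
\[H=\ho+t^{-3}\mathbf 1_{\{u\ge-2t^2\}}\,du\wedge d^cu.\]
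The function $f=\theta(u/t^2)$ satisfies $|df|_H\le C$ and $|dd^cf|_H\le C/t$. Since $\eta$ is closed, $|K_t|_H\le C$. Thus $\pm K_t\le CH^n$, and \eqref{shell} proves the claim.

As $p<n$, the current $T$ has no atoms, so $T\otimes Q$ has no mass on $\Delta$. We may therefore estimate $\langle Q,T_t\rangle$ by integrating \eqref{Kt} against $T\otimes Q$. By \eqref{P}, the quantities $I_t(Q)$, $J_t(Q)$ and $\int_{Y\setminus\Delta}\ho^n\wedge(T\otimes Q)$ are at most $CM(Q)$. Hence the second term on the right of \eqref{Kt} contributes $o(1)$. The third contributes at most $CM(Q)/t$. This proves the first two inequalities.

For $\Omega\in\Kc$, a smooth real $(n-p,n-p)$-form of $\Omega$-norm at most $1$ is a difference of two positive forms bounded by $C\Omega^{n-p}$. The first inequality and \eqref{M} thus give $\int|T_t|_\Omega\Omega^n\le C\|T\|$.
\end{proof}

Estimates close to the following ones appear in \cite{Vu,DNV,Ahn2}.

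\begin{lemma}\label{finite}
If $\Uc_T$ is bounded, then $\Ec(T,R)<\infty$ for all positive closed $R$. If $\Uc_T$ is continuous, then $\Ec_t(T,R)\to0$ uniformly for such $R$ of mass $1$. In that case, the functional in Lemma \ref{pointwise} is the continuous extension of $\Uc_T$, and $\Uc_{T_t}\to\Uc_T$ uniformly on $*$-bounded sets.
\end{lemma}

\begin{proof}
The function $\Ec_t(T,\cdot)$ is monotone and lower semi-continuous. By Corollary \ref{dom}, it suffices to obtain uniform estimates for smooth positive closed $R$ of mass $1$. For $t\ge0$, put
\[v_t=u_t-u\ge0,\qquad W_t=(v_t\ho^{n-1})^*(R).\]
The form $W_t$ is positive. It is smooth, as in \cite[Lem.~3.2]{Vu}: locally $\pi_1\circ\Pi$ is a projection, and $u$ is a smooth function plus the logarithm of the modulus of a fiber coordinate. The kernel $v_t\ho^{n-1}$ is $O(|u|\delta^{2-2n})$ and is supported in $\{u\le1-t\}$. So $\|W_t\|$ is bounded and tends to $0$, uniformly in $R$. Since $dd^cv_t=\omega_t-\ho-[\hD]$,
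\[dd^cW_t=(\omega_t\wedge\ho^{n-1})^*(R)-(\ho^n)^*(R)-R.\]
The three forms on the right are positive and closed, with bounded classes. Hence $\|dd^cW_t\|_*\le C$. It follows that
$\langle T,W_t\rangle=\langle\alpha_T,W_t\rangle+\Uc_T(dd^cW_t)$
is uniformly bounded if $\Uc_T$ is bounded. If $\Uc_T$ is continuous, it tends to $0$ uniformly in $R$, because $dd^cW_t$ $*$-converges to $0$ along any sequence of pairs $(t,R)$ with $t\to\infty$.

Now choose a function $h$ with $h'(s)=s+t-\chi(s+t)$. Off $\Delta$,
\[dd^ch(u)=(1-\chi')\,du\wedge d^cu+v_t\beta .\]
The integral of $dd^ch(u)\wedge\ho^{n-2}\wedge(T\otimes R)$ over $Y\setminus\Delta$ vanishes. Indeed, it vanishes with $\theta(u+s)h(u)$ in place of $h(u)$. The terms containing derivatives of $\theta$ are $O(s^2\delta^{2-2n})$ and are supported where $\delta\asymp e^{-s}$. Since $R$ is smooth, they contribute $O(s^2e^{-2s})$, and we let $s\to\infty$. As $-\beta\le\ho$, we obtain
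\[\int_{Y\setminus\Delta}(1-\chi')\,du\wedge d^cu\wedge\ho^{n-2}\wedge(T\otimes R)\le\langle T,W_t\rangle .\]
On $\{u<-2t-1\}$ we have $\chi'=0$ and $|u|\le2v_t$. Hence $\Ec_{2t+1}(T,R)\le3\langle T,W_t\rangle$, which proves the first two assertions. The rest follows from Lemma \ref{pointwise}, since each $\Uc_{T_t}$ is continuous.
\end{proof}

\section{Intersection with a $dd^c$-closed current}\label{s5}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume $\|S\|\le1$.

\emph{Step 1: convergence of $T_t\wedge S$.} By Lemma \ref{kernel} and Proposition \ref{metric}, we have $\pm T_t\le C\|T\|\Omega_t^p$ for some $\Omega_t\in\Kc$. So the currents $T_t\wedge S$ have bounded mass.

If $S$ is closed, take $\Gamma=S\wedge\omega^{m+1}$. For a real test form $\Phi$, the current $dd^c\Phi\wedge S$ is a difference of positive closed currents bounded by a multiple of $\Gamma$. Formula \eqref{DSprod} holds for $T_t$. By Lemma \ref{pointwise}, the currents $T_t\wedge S$ converge and their limit satisfies \eqref{DSprod}.

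If $S$ is not closed, choose smooth real $(m,m)$-forms $\Phi_i$, with $\|\Phi_i\|_{\mathcal C^2}\le1$, which span a dense subspace of the continuous real forms. Let $R_{ij}=R_{ij}^+-R_{ij}^-$ be given by Corollary \ref{subst} for $\Phi_i$ and $\epsilon=1/j$, with $R_{ij}^\pm$ positive closed of mass at most $Cj$. By Corollary \ref{dom}, there is a positive closed current $\Theta\ge S$. Put
\[\Gamma=\Theta\wedge\omega^{m+1}+\sum_{i,j\ge1}2^{-i-j}(R_{ij}^++R_{ij}^-).\]
This current does not depend on $T$. Inequality \eqref{Reps} for $U=G_t(T)$ gives
\[\big|\langle(T_t-\alpha_T)\wedge S,\Phi_i\rangle-\Uc_{T_t}(R_{ij})\big|\le C\|T\|/j .\]
If $\Ec(T,\Gamma)<\infty$, then $\Uc_{T_t}(R_{ij})$ converges by Lemma \ref{pointwise}. Since $j$ is arbitrary, $\langle T_t\wedge S,\Phi_i\rangle$ converges for each $i$.

In both cases, $T_t\wedge S$ converges to a current $Z$. Like each $T_t\wedge S$, it is $dd^c$-closed, has class $\{T\}\smile\{S\}$, and is closed if $S$ is. In both cases we also have
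\begin{equation}\label{tail}
\Ec_t(T,S\wedge\omega^{m+1})\le\Ec_t(T,\Gamma)\longrightarrow0.
\end{equation}

\emph{Step 2: positivity.} Let $\Phi$ be a smooth weakly positive $(m,m)$-form. The current $Q=S\wedge\Phi$ is weakly positive and is bounded by a multiple of $S\wedge\omega^m$. So $M(Q)<\infty$ by \eqref{M}, and $J_t(Q)\to0$ by \eqref{tail}. Lemma \ref{kernel} yields
\begin{equation}\label{formula}
\langle Z,\Phi\rangle=\lim_{t\to\infty}\int\tau_t\wedge\ho^{n-1}\wedge\big(T\otimes(S\wedge\Phi)\big)\ge0.
\end{equation}
Thus $Z$ is positive.

\emph{Step 3: the density currents.} Work in a chart $O$ and put $\Sigma_\lambda=(A_\lambda)_*(T\otimes S)$. For a compact set $L\subset O$, small $r>0$ and $1\le j\le n$, put
\[\mu_j(r)=\int_{\{r/2\le|z|<r,\ y\in L\}}(T\otimes S)\wedge\big(|z|^{-2}\omega_z\big)^j\wedge\omega(y)^{n+m-j}.\]
For $j<n$, \eqref{comp} and \eqref{tail} give $\mu_j(r)\to0$ as $r\to0$. On the domain of integration, $u$ varies in an interval of bounded length. So \eqref{comp}, \eqref{P}, \eqref{shell} and \eqref{M} show that $\mu_n(r)$ is bounded. Since $T\otimes S$ has no mass on $\Delta$, we have for fixed $b>0$ and large $|\lambda|$
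\[\int_{\{|z|<b,\ y\in L\}}\Sigma_\lambda\wedge\omega_z^j\wedge\omega(y)^{n+m-j}\le b^{2j}\sum_{k\ge0}4^{-jk}\mu_j\big(2^{-k}b/|\lambda|\big).\]
This is bounded for $j=n$ and tends to $0$ for $j<n$. For $j=0$, the left-hand side is zero because $q\ge1$.

The family $\Sigma_\lambda$ thus has locally bounded mass. Let $\Sigma$ be a limit value. It is positive and $dd^c$-closed on $\C^n\times O$, and its diagonal coefficients involving some $dz_i$ vanish. By positivity, all its coefficients involving some $dz_i$ or $d\bar z_i$ vanish. The equation $dd^c\Sigma=0$ then implies that the other coefficients are pluriharmonic in $z$. So, for a positive test form $\Phi$ on $O$, the distribution $\langle\Sigma(z,\cdot),\Phi\rangle$ is a non-negative pluriharmonic function on $\C^n$, hence a constant. It follows that $\Sigma$ is the pull-back of a current $Z'$ on $O$.

It remains to show that $Z'=Z$. For $t=\log|\lambda|$ large, the integral in \eqref{formula} equals $\langle\Sigma_\lambda,\kappa_\lambda\wedge\Phi(y)\rangle$, where $\kappa_\lambda=(A_\lambda)_*(\tau_t\wedge\ho^{n-1})$. On $\{z\ne0\}$, the functions $u(z/\lambda,y)+\log|\lambda|$ converge locally smoothly to
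$u^\circ=\log|z|+g([z],y)$, with $g$ smooth on $\mathbb P^{n-1}\times O$. Over the support of $\Phi$, the forms $\kappa_\lambda$ are therefore supported in a fixed compact subset of $\{z\ne0\}$ and converge uniformly. The restriction of their limit to a fiber $\C^n\times\{y\}$ is
\[\chi''(u^\circ)\,du^\circ\wedge d^cu^\circ\wedge(dd^cu^\circ)^{n-1}.\]
Integrating first along the lines through $0$ and then on $\mathbb P^{n-1}$, we see that its integral is $1$. Hence $\langle Z,\Phi\rangle=\langle Z',\Phi\rangle$, and $Z$ is the density product of $T$ and $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first paragraph follows from Theorem \ref{B} and Lemma \ref{finite}. Suppose that $\Uc_T$ is continuous. Step 1 above and Lemma \ref{finite} show that, for closed $S$, our product is given by \eqref{DSprod}. Let $e_t$ be the supremum of $|\Uc_{T_t}-\Uc_T|$ on the unit ball of $\Dc^0_{n-p+1}$; it tends to $0$. For $\|S\|\le1$, $\|\Phi\|_{\mathcal C^2}\le1$ and $0<\epsilon\le1$, Corollary \ref{subst} gives
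\[|\langle(T_s-T_t)\wedge S,\Phi\rangle|\le C\epsilon\|T\|+C\epsilon^{-1}(e_s+e_t).\]
So $\langle T_t\wedge S,\Phi\rangle$ converges uniformly in $S$, and its limit is continuous in $S$.
\end{proof}

We now give the two examples, which are in the spirit of Kiselman's currents with several tangent cones \cite{Ki}. Let $X=\mathbb P^1\times(\C/2\pi\mathbb Z[i])$, with coordinates $(\zeta,w)$. Put $D=\{\zeta=0\}$, $s=\log|\zeta|$ and $\xi=\mathrm{Re}\,w$. We write $(1,1)$-forms as Hermitian matrices in the frame $(d\zeta/\zeta,dw)$.

Let $a$ be a smooth function with $|a|\le1/2$ which has no limit at $-\infty$, while $a'\to0$ there. Let $H$ be a positive $(1,1)$-current with integrable coefficients, whose coefficient of $i\,dw\wedge d\bar w$ is $1-a(s)\cos\xi$. \emph{Then $H$ and $[D]$ have no density product, in either order.} To see this, test the dilated tensor product against $f(z)g(y)\,d\mathrm{vol}(z)$, where $f$ has integral $1$ and is supported in $\{1<|z_1|<2\}$. The result is
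\[\int_Dg\,\big(1-a(-\log|\lambda|)\cos\xi\big)\,i\,dw\wedge d\bar w+o(1),\]
which has no limit for a suitable $g$.

\begin{example}\label{ex1}
\emph{Let $\ell(r)\ge0$ tend to $\infty$ as $r\to0$. There is a positive closed $(1,1)$-current $T$, smooth off $D$, with local potentials at least $-\ell(|\zeta|)-O(1)$ near $D$, which has no density product with $[D]$.}

Take a smooth function $a_0\ge0$ with compact support in $(-2,-1)$ and maximum $1/2$. Take a smooth function $b_0$, constant on $(-\infty,-2]$ and proportional to $s$ on $[-1,\infty)$, such that $b_0''\ge|a_0''|+2(a_0')^2$. For $L_1\ge1$ and $L_{k+1}\ge4L_k$, put
\[a(s)=\sum_ka_0(s/L_k),\qquad b(s)=\sum_kb_0(s/L_k),\qquad v=a(s)\cos\xi+b(s).\]
The form $T=i\,dw\wedge d\bar w+4i\partial\db v$ on $\{0<|\zeta|<\infty\}$ has the matrix
\[\begin{pmatrix}b''+a''\cos\xi&-a'\sin\xi\\-a'\sin\xi&1-a\cos\xi\end{pmatrix}\ge0.\]
It equals $i\,dw\wedge d\bar w$ near $\zeta=\infty$. Near $D$, the function $v$ is bounded above and
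$v\ge-C-C\,\#\{k:L_k\le|s|\}$.
So $T$ extends to a positive closed current with no mass on $D$. The required lower bound holds if $L_k$ grows fast enough, and the observation above applies to $H=T$.
\end{example}

\begin{example}\label{ex2}
\emph{There is a positive $dd^c$-closed $(1,1)$-current $S$ such that the local potentials of $[D]$ are integrable against $S\wedge\omega$ and $\Ec([D],S\wedge\omega)<\infty$, but $[D]$ and $S$ have no density product.}

Take $a$ smooth with $|a|\le1/2$, $a(s)=0$ for $s\ge0$, and $a(s)=\frac12\sin\log\log|s|$ for $s\le-3$. Then
\begin{equation}\label{aint}
\int(1+|s|)\,a'(s)^2\,ds<\infty.
\end{equation}
Put
\[S=i\,dw\wedge d\bar w-2\,\mathrm{Re}\,\partial\big(i\,a(s)\sin\xi\,d\bar w\big)+\frac{a'(s)^2}{2}\,\frac{i\,d\zeta\wedge d\bar\zeta}{|\zeta|^2}.\]
The function $a(\log|\zeta|)$ is bounded with square-integrable gradient, and the last term is the pull-back of a finite measure on $\mathbb P^1$. So $S$ is $dd^c$-closed on $X$ and has integrable coefficients. Its matrix is
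\[\begin{pmatrix}\frac12(a')^2&-\frac12a'\sin\xi\\-\frac12a'\sin\xi&1-a\cos\xi\end{pmatrix}\ge0.\]
By \eqref{aint}, $\log|\zeta|$ is integrable against $S\wedge\omega$ near $D$. Let $y$ be at a small distance $r$ from $D$. On $D\times\{y\}$, the forms $\ho$ and $du\wedge d^cu$ are $O(1+r^2\delta^{-4})$ and $O(\delta^{-2})$ respectively, and $|u|=O(|\log r|)$. So the integral of $|u|\ho+du\wedge d^cu$ on this curve is $O(|\log r|)$, and the energy is finite. The observation above applies to $H=S$.
\end{example}

\section{Approximation by smooth positive forms}\label{s6}

Let $T$ be as in Theorem \ref{C}. We prove a dual statement first, and then conclude by a separation argument in the manner of Sullivan \cite{Su}.

\begin{proposition}\label{dual}
Let $Q$ be a weakly positive $(n-p,n-p)$-current with $dd^cQ\in\Dc^0_{n-p+1}$. Then
$\langle Q,\alpha_T\rangle+\Uc_T(dd^cQ)\ge0$.
\end{proposition}

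\begin{proof}
By Lemma \ref{finite}, the left-hand side is $\lim\langle Q,T_t\rangle$. By Lemma \ref{kernel}, it suffices to show that $M(Q)<\infty$ and $\liminf J_t(Q)=0$.

We have $P_s\le C\big(\ho^n+(\tau_s+\tau_{s+2})\wedge\ho^{n-1}\big)$. The first term is $O(\delta^{2-2n})$. The second is $O(\delta^{-2n})$ and is supported where $\delta\asymp e^{-s}$. So the forms $P_s(\omega^p)$ are uniformly bounded, and the smooth weakly positive forms $Q_s=P_s^*(Q)$ have bounded mass. Since $P_s$ is positive and closed in a fixed class, $dd^cQ_s=P_s^*(dd^cQ)$ is $*$-bounded. Hence
\[\int P_s\wedge(T\otimes Q)=\langle T,Q_s\rangle=\langle\alpha_T,Q_s\rangle+\Uc_T(dd^cQ_s)\]
is bounded, that is, $M(Q)<\infty$.

Next, consider the smooth positive $(p-1,p-1)$-form
\[F_t=\int_t^{2t}(\tau_s\wedge\ho^{n-2})(T)\,ds .\]
By Lemma \ref{finite},
\[N(F_t)\le C\sup_{\Omega\in\Kc}\int F_t\wedge\Omega^{n-p+1}\le C\sup_{\Omega\in\Kc}\Ec_{t-1}(T,\Omega^{n-p+1})\longrightarrow0.\]
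The kernel defining $F_t$ is supported in $\{u\ge-2t-1\}$, so $\|F_t\|_{\mathcal C^1}\le Ce^{Ct}\|T\|$. Apply Proposition \ref{metric} with $a_t=N(F_t)+1/t$. We get $\Omega=\omega+dd^c\psi\in\Kc$ with $F_t\le Ca_t\Omega^{p-1}$ and $\sup|\psi|=O(t)$. Integration by parts gives
\[\langle Q,\omega\wedge\Omega^{p-1}\rangle=\|Q\|+\sum_{j=1}^{p-1}\langle dd^cQ,\psi\,\omega^j\wedge\Omega^{p-1-j}\rangle\le\|Q\|+p\|dd^cQ\|_*\sup|\psi|=O(t).\]
Therefore
\[\frac1t\int_t^{2t}J_s(Q)\,ds=\frac1t\langle Q,\omega\wedge F_t\rangle=O(a_t)\longrightarrow0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{finite}, we can fix $t$ with $|\Uc_{T_t}-\Uc_T|\le\epsilon\|\cdot\|_*$. Let $\mathcal W$ be the convex set of smooth real $(p-1,p-1)$-forms $W$ such that $|\langle R,W\rangle|\le\epsilon\|R\|_*$ for all $R\in\Dc^0_{n-p+1}$. Since $\omega^p$ is harmonic, every form
\[T'=T_t+\epsilon\omega^p+dd^cW,\qquad W\in\mathcal W,\]
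has the required class and satisfies $|\Uc_{T'}-\Uc_T|\le2\epsilon\|\cdot\|_*$.

Suppose that none of these forms is strictly positive. Separate them from the open convex cone of continuous strictly positive forms. We obtain a weakly positive current $Q\ne0$ with $\langle Q,T'\rangle\le0$ for all of them. In other words,
\[\langle dd^cQ,W\rangle\le b:=-\langle Q,T_t\rangle-\epsilon\|Q\|\qquad\text{for all }W\in\mathcal W.\]
Taking $W=0$ gives $b\ge0$. The unit ball of $\Dc^0_{n-p+1}$ is convex, symmetric and weakly compact. So the bipolar theorem gives $dd^cQ\in\Dc^0_{n-p+1}$ and $\epsilon\|dd^cQ\|_*\le b$. By Proposition \ref{dual},
\[0\le\langle Q,\alpha_T\rangle+\Uc_T(dd^cQ)\le\langle Q,T_t\rangle+\epsilon\|dd^cQ\|_*\le-\epsilon\|Q\|<0.\]
This contradiction proves the theorem.
\end{proof}

\end{document}
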